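\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{Notation}{Notation}

\newcommand{\X}{\mathbb{X}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\hV}{\widehat{V}}
\newcommand{\hE}{\widehat{E}}

\begin{document}

\title[The universal fibration with unique path lifting]{On the failure of covering spaces to determine the universal fibration with unique path lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct a two-dimensional Peano continuum $\X$ with uncountable fundamental group such that: (1) $\X$ has the shape of a point; (2) $\X$ has no nontrivial connected covering or semicovering; (3) $\pi_1(\X)$ is Hausdorff in the quotient topology, and even admits a continuous monomorphism into a zero-dimensional separable metrizable group; (4) $\X$ is the base of a Hurewicz fibration with unique path lifting whose total space is metrizable and simply connected. This solves a problem of Brazas and Fabel. It also shows that the fundamental group of Spanier's universal fibration is neither the shape kernel, as has been stated in the literature, nor the intersection of all semicovering subgroups. We characterize this group for all connected, locally path-connected metric spaces.
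\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a connected and locally path-connected metric space. A {\em lifting space} over $X$ is a Hurewicz fibration $p:Y\rightarrow X$ with unique path lifting and nonempty path-connected $Y$. Spanier based his account of covering space theory on these maps and showed that there is a universal one \cite[Chapter~2]{Sp}. Its fundamental group is the subgroup
\[\sigma(X,x_0)=\bigcap p_\#\pi_1(Y,y_0)\leqslant \pi_1(X,x_0),\]
where the intersection is taken over all pointed lifting spaces. He did not identify this subgroup. (See \cite{CP,TMP} for discussions of the question.)

Since coverings are lifting spaces, $\sigma(X,x_0)$ lies in the intersection of all covering subgroups. That intersection is the {\em shape kernel}, that is, the kernel of the canonical homomorphism $\Psi:\pi_1(X,x_0)\rightarrow\check{\pi}_1(X,x_0)$ \cite{BFa2}. The preprint \cite{CP} of Conner and Pave\v{s}i\'c states that the two subgroups are equal. This cannot hold in general, as a composition of two coverings shows (Remark~\ref{torus}). One might hope to repair the statement by allowing towers of coverings or, more generally, the semicoverings of \cite{Bsemi}. Semicoverings are local homeomorphisms, and they correspond to the open subgroups of $\pi_1^{qtop}(X,x_0)$, the fundamental group with the quotient topology inherited from the loop space. We have the following implications (Remark~\ref{chain}):
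\[
\boxed{\begin{array}{c}\Psi \text{ is}\\ \text{injective}\end{array}}\Rightarrow
\boxed{\begin{array}{c}\text{open subgroups}\\ \text{separate points}\end{array}}\Rightarrow
\boxed{\begin{array}{c}\sigma(X,x_0)\\ \text{is trivial}\end{array}}\Rightarrow
\boxed{\begin{array}{c}\pi_1^{qtop}(X,x_0)\\ \text{is T}_1\end{array}}
\]

There is a parallel problem for separation axioms. Injectivity of $\Psi$ makes $\pi_1^{qtop}(X,x_0)$ Hausdorff, and Brazas and Fabel asked whether the converse fails for some Peano continuum \cite[Problem~27]{BFa}. Among spaces with non-injective $\Psi$, the Peano continuum $Y'$ of \cite{FRVZ} and the non-compact Hawaiian Pants of Brazas and Fischer \cite{BFi} were shown to have T$_1$ fundamental groups. Banakh and Brazas \cite{BB} found a compact metric space with Hausdorff fundamental group and non-injective $\Psi$, but it is not locally connected.

We are led to the following
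\vspace{5pt}

\noindent{\bf Question:} {\em Can the fundamental group of a Peano continuum be Hausdorff, and can its universal lifting space be simply connected, when coverings and semicoverings fail to detect its essential loops?}
\vspace{5pt}

We answer both parts affirmatively, with a continuum whose coverings and semicoverings detect no loop at all. Its dimension is two, which is optimal, because $\Psi$ is injective in dimension one \cite{EK}.

The mechanism comes from Brazas and Fischer \cite{BFi}. They use an infinite tree of pairs of pants to equate each circle of the Hawaiian Earring with a product of conjugates of two smaller circles. A covering ignores all sufficiently small circles, and hence all circles. A homotopy, however, meets the interiors of only finitely many pants, and each single substitution is injective. Their finiteness argument depends on the pants not accumulating, so a compact space requires a substitute for it. We let the substitutions travel along the sides of a filled square, sending each conjugator along a different side than the circle it conjugates. The resulting fundamental group is assembled like Higman's group without finite quotients \cite{Hi}. A homotopy may now use infinitely many substitutions, but non-positive curvature lets us organize them into a bounded number of steps. This bound survives profinite completion, where compactness turns it into a Hausdorff group topology.

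In Section~\ref{construction} we define the space $\X$. We show that it has trivial shape (Theorem~\ref{shape}) and no nontrivial semicoverings (Theorem~\ref{noopen}). We then embed $\pi_1(\X)$ into the direct limit of a square of profinite groups (Theorem~\ref{inj}) and deduce that $\pi_1^{qtop}(\X)$ is Hausdorff (Theorem~\ref{hausdorff}). Section~\ref{fibrations} characterizes $\sigma(X,x_0)$ in general (Theorem~\ref{criterion}) and produces the simply connected lifting space over $\X$ (Theorem~\ref{main}).

\section{The square of pants $\X$}\label{construction}

Let $D$ be a filled square with center $x_0$, corners $p_j$ and sides $s_j=[p_j,p_{j+1}]$, where $j\in\mathbb{Z}/4$. Let $T$ be the set of finite strings over $\{0,1,2\}$, including the empty string $\varepsilon$, and write $|v|$ for the length of $v\in T$. We give every string an {\em origin} $o(v)\in\mathbb{Z}/4$ and a {\em terminus} $t(v)=o(v)\pm1$ by setting $o(\varepsilon)=0$, $t(\varepsilon)=1$ and
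\[o(v0)=o(v1)=o(v2)=t(v),\qquad t(v1)=t(v2)=o(v),\qquad t(v0)=o(v)+2.\]
Thus, when $v$ arrives at a corner, $v1$ and $v2$ return along the same side, while $v0$ leaves along the other side. Put
\[A_j=\{v\in T\mid o(v)=j\},\qquad S_i=\{v\in T\mid \{o(v),t(v)\}=\{i,i+1\}\}.\]
These sets are infinite, as the strings $00\cdots0$ show.

For $S\subseteq T$, let $\HH(S)$ be the one-point union of circles $C_v$, $v\in S$, whose diameters tend to zero as $|v|\rightarrow\infty$. Let $b$ denote its wedge point and let $\ell_v$ be a loop at $b$ parametrizing $C_v$. For $j\in\{i,i+1\}$, define $f_{i,j}:\HH(S_i)\rightarrow\HH(A_j)$ by
\[f_{i,j}\circ\ell_v=\begin{cases}\ell_v&\text{if } o(v)=j,\\ \ell_{v0}\cdot\ell_{v1}\cdot\ell_{v0}^-\cdot\ell_{v2}&\text{if } t(v)=j,\end{cases}\]
where $\alpha^-$ is the reverse of a path $\alpha$. These maps are continuous, because no string is replaced by a shorter one.

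To form $\X$, first attach each $\HH(A_j)$ to $D$ by identifying $b$ with $p_j$. Then attach each $\HH(S_i)\times[0,1]$, using $f_{i,i}$ on $\HH(S_i)\times\{0\}$, using $f_{i,i+1}$ on $\HH(S_i)\times\{1\}$, and identifying $\{b\}\times[0,1]$ linearly with $s_i$.

\begin{proposition}
$\X$ is a two-dimensional Peano continuum.
\end{proposition}

\begin{proof}
Attaching compact metric spaces along closed subsets yields a compact metrizable space. It is connected and is a finite union of continuous images of Peano continua, so it is a Peano continuum. It contains $D$ and is a countable union of finite 2-complexes, so its dimension is two.
\end{proof}

\begin{Notation}
Put $G=\pi_1(\X,x_0)$, $V_j=\pi_1(\HH(A_j),b)$ and $E_i=\pi_1(\HH(S_i),b)$. If $\alpha$ is a path in $\X$ with endpoints in $D$, we write $[\alpha]\in G$ for the class obtained by joining these endpoints to $x_0$ within $D$. This defines homomorphisms $V_j\rightarrow G$.
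\end{Notation}

Regard $\ell_v$ as a loop in $\HH(A_{o(v)})\subseteq\X$. The cylinder $C_v\times[0,1]$ gives a version of the pants relation of \cite{BFi}:
\begin{equation}\label{pants}
[\ell_v]=[\ell_{v0}][\ell_{v1}][\ell_{v0}]^{-1}[\ell_{v2}]\in G.
\end{equation}

Let $\kappa:\X\rightarrow D$ be the retraction that collapses $\HH(A_j)$ to $p_j$ and projects $\HH(S_i)\times[0,1]$ to $s_i$. Its fibers are path connected. Consider the open sets
\[O_j=\kappa^{-1}\big(D\setminus(s_{j+1}\cup s_{j+2})\big).\]
We can deform $D\cap O_j$ onto its two half-open sides and then slide down the two half-open mapping cylinders. This is a deformation retraction of $O_j$ onto $\HH(A_j)$, during which $D\cap O_j$ stays in $D$. Let $r_j:O_j\rightarrow\HH(A_j)$ be its final stage. Then $r_j(D\cap O_j)=\{p_j\}$, and
\begin{equation}\label{local}
[\alpha]=[r_j\circ\alpha]\quad\text{for every path $\alpha$ in $O_j$ with endpoints in $D$.}
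\end{equation}

\begin{lemma}\label{vK}
$G$ is the quotient of $V_0\ast V_1\ast V_2\ast V_3$ by the relations $f_{i,i\#}(e)=f_{i,i+1\#}(e)$, where $e\in E_i$ and $i\in\mathbb{Z}/4$.
\end{lemma}

\begin{proof}
The sets $O_j$ cover $\X$. The intersection $O_i\cap O_{i+1}$ deformation retracts onto $\HH(S_i)\times\{1/2\}$, and its two inclusions induce $f_{i,i\#}$ and $f_{i,i+1\#}$. Every other intersection of two or more distinct $O_j$ is the open square. Now apply van Kampen's Theorem.
\end{proof}

\section{Absence of coverings and semicoverings}

\begin{theorem}\label{shape}
$\X$ is an inverse limit of contractible finite complexes. In particular, $\X$ has the shape of a point and $\check{\pi}_1(\X,x_0)=\{1\}$.
\end{theorem}

\begin{proof}
Form $\X_n$ from $\X$ by collapsing $C_v\subseteq\HH(A_{o(v)})$ to its corner and projecting the cylinder $C_v\times[0,1]$ to its side, for all $|v|>n$. The maps $\X\rightarrow\X_n$ are surjective and together separate points, so $\X\cong\varprojlim\X_n$. We can build $\X_n$ from $D$ by adding, in order of decreasing $|v|\leqslant n$, the 1-cell $C_v$ and the 2-cell of its cylinder. The boundary of this 2-cell crosses $C_v$ once and otherwise lies in the part already built. Hence each step is an elementary expansion, and $\X_n$ is contractible.
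\end{proof}

\begin{definition}[Quotient topology]
Let $\Omega(X,x_0)$ be the loop space with the compact-open topology. We write $\pi_1^{qtop}(X,x_0)$ for $\pi_1(X,x_0)$ with the quotient topology induced by $\alpha\mapsto[\alpha]$.
\end{definition}

\begin{remark}\label{semi}
A {\em semicovering} is a local homeomorphism with unique and continuous lifting of paths and homotopies. Coverings are semicoverings, and semicoverings are closed under composition. For connected and locally path-connected $X$, the pointed connected semicoverings of $X$ are classified by the open subgroups of $\pi_1^{qtop}(X,x_0)$ \cite{Bsemi}.
\end{remark}

\begin{theorem}\label{noopen}
$\pi_1^{qtop}(\X,x_0)$ has no proper open subgroup. Hence every connected semicovering of $\X$ is a homeomorphism.
\end{theorem}

\begin{proof}
Let $U\leqslant G$ be open. For each $j$, consider a loop in $D$ that runs from $x_0$ to $p_j$, pauses, and returns. All nearby loops have their classes in $U$. Therefore, there is an $n$ such that $U$ contains the class of every loop at $p_j$ in $\HH(\{v\in A_j\mid |v|\geqslant n\})$, for all four $j$. By Equation~(\ref{pants}) and downward induction on $|v|$, we have $[\ell_v]\in U$ for all $v\in T$. Every element of $V_j$ is a finite product of classes of loops of these two kinds and their inverses. So $U=G$, by Lemma~\ref{vK}.
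\end{proof}

\begin{remark}
This argument follows the proof in \cite[Section~3]{BFi} that the earring lies in the shape kernel of the Hawaiian Pants. It applies to non-normal subgroups because the conjugators in (\ref{pants}) are themselves small and subject to~(\ref{pants}).
\end{remark}

\section{A square of profinite groups}

For a finite set $R\subseteq T$, let $F(R)$ be the free group on $\{\ell_v\mid v\in R\}$ and let $\widehat{F}(R)$ be its profinite completion. We use two known facts.

\begin{remark}\label{facts}\
\begin{itemize}
\item[(a)] The group $\pi_1(\HH(S),b)$ embeds in $\varprojlim F(R)$, where $R$ ranges over the finite subsets of $S$. An element $(g_R)_R$ is in the image if and only if, for each $v\in S$, the number of occurrences of $\ell_v^{\pm1}$ in the reduced word $g_R$ is bounded independently of $R$. Any cofinal sequence of sets $R$ may be used \cite{dS,MM}.
\item[(b)] If $P$ and $Q$ are finitely generated subgroups of a free group, then $PQ$ is closed in the profinite topology \cite{RZ}.
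\end{itemize}
\end{remark}

Define
\[\hV_j=\varprojlim_{R\subseteq A_j}\widehat{F}(R),\qquad \hE_i=\varprojlim_{R\subseteq S_i}\widehat{F}(R).\]
These groups are compact, metrizable and zero-dimensional. Since free groups are residually finite, we have $V_j\leqslant\hV_j$ and $E_i\leqslant\hE_i$.

\begin{lemma}\label{corner} Let $j\in\mathbb{Z}/4$.
\begin{itemize}
\item[(a)] The homomorphisms $f_{j-1,j\#}$ and $f_{j,j\#}$ extend to continuous monomorphisms $\hE_{j-1}\rightarrow\hV_j$ and $\hE_j\rightarrow\hV_j$. We treat these as inclusions.
\item[(b)] $\hE_{j-1}\cap\hE_j=\{1\}$ in $\hV_j$.
\item[(c)] Let $e\in\hE_{j-1}$ and $e'\in\hE_j$. If $ee'$ or $e'e$ lies in $V_j$, then $e\in E_{j-1}$ and $e'\in E_j$.
\end{itemize}
\end{lemma}

\begin{proof}
The set $A_j$ is partitioned into {\em blocks}: the triples $\{v0,v1,v2\}$ with $t(v)=j$ and, if $j=0$, the singleton $\{\varepsilon\}$. Enumerate the blocks and let $B_k$ be the free group on the $k$th one. A string in $S_{j-1}\cup S_j$ has either origin $j$ or terminus $j$. We assign it to the block containing it in the first case, and to the block of its three children in the second.

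The strings assigned to $\{v0,v1,v2\}$ are $v,v1,v2$ from one side and $v0$ from the other. The first three are mapped to
\[\ell_{v0}\ell_{v1}\ell_{v0}^{-1}\ell_{v2},\qquad \ell_{v1},\qquad \ell_{v2}.\]
These elements freely generate the rank three subgroup $\langle \ell_{v0}\ell_{v1}\ell_{v0}^{-1},\ell_{v1},\ell_{v2}\rangle$. The exponent sum in $\ell_{v0}$ vanishes on this subgroup, so it meets $\langle\ell_{v0}\rangle$ trivially. The only string assigned to $\{\varepsilon\}$ is $\varepsilon$. Hence, for every $k$, the strings of $S_{j-1}$ and of $S_j$ assigned to the $k$th block are mapped to free bases of subgroups $P_k$ and $Q_k$ of $B_k$, respectively, with $P_k\cap Q_k=\{1\}$. Put
\[B^n=B_1\ast\cdots\ast B_n,\qquad P^n=P_1\ast\cdots\ast P_n,\qquad Q^n=Q_1\ast\cdots\ast Q_n.\]
By normal forms in free products, $P^n$ and $Q^n$ are subgroups of $B^n$ with trivial intersection. The attaching maps commute with the projections that delete all strings assigned to blocks beyond the $n$th. Bars will denote closures in the profinite completion of $B^n$.

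(a) Every finite index subgroup of $P^n$ is closed in $B^n$, by Remark~\ref{facts}(b). So $B^n$ induces the full profinite topology on $P^n$, and the completion of $P^n$ maps isomorphically onto $\overline{P^n}$. The same holds for $Q^n$. Now pass to the inverse limit.

(b) It suffices to show that $\overline{P^n}\cap\overline{Q^n}=\{1\}$. This is a case of a theorem of Wilson and Zalesskii; we include a short argument in the manner of \cite{Mi}. Let $z\in\overline{P^n}\cap\overline{Q^n}$, let $N$ be a finite index normal subgroup of $B^n$, and put $P=P^n\cap N$. Write $z=z_0a$ with $z_0\in\overline{P}$ and $a\in P^n$. Then $a\in B^n\cap\overline{P}\;\overline{Q^n}=PQ^n$, by Remark~\ref{facts}(b). As $P^n\cap Q^n=\{1\}$, this gives $a\in P$. Thus $z\in\overline{N}$ for every $N$, and $z=1$.

(c) Taking inverses if necessary, we may assume that $g=ee'\in V_j$. Let $g_n,e_n,e'_n$ be the $n$th coordinates. Then $g_n\in B^n\cap\overline{P^n}\;\overline{Q^n}=P^nQ^n$. Since $\overline{P^n}\cap\overline{Q^n}=\{1\}$, it follows that $e_n\in P^n$ and $e_n'\in Q^n$.

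Fix $k$. By Remark~\ref{facts}(a), the $B_k$-syllables in the free product normal form of $g_n$ are bounded in number and belong to a finite set, independently of $n$. This normal form is the concatenation of those of $e_n$ and $e_n'$, except that the two syllables at the junction may merge. They cannot cancel, because $P_l\cap Q_l=\{1\}$ for all $l$. Hence the $P_k$-syllables of $e_n$ are also bounded in number, and each is the uniquely determined $P_k$-factor of a syllable of $g_n$ lying in $P_kQ_k$. So they, too, belong to a finite set. Consequently, each basis element of $P_k$ occurs a bounded number of times in $e_n$. By Remark~\ref{facts}(a), $e\in E_{j-1}$. In the same way, $e'\in E_j$.
\end{proof}

Let $\Gamma$ be the quotient of the abstract free product $\hV_0\ast\hV_1\ast\hV_2\ast\hV_3$ that identifies the two copies of each $\hE_i$. By Lemma~\ref{vK}, the inclusions $V_j\hookrightarrow\hV_j$ induce a homomorphism
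\[h:G\rightarrow\Gamma.\]

The group $\Gamma$ is the direct limit of a square of groups with vertex groups $\hV_j$, edge groups $\hE_i$ and trivial face group. The link at the $j$th corner is the bipartite graph with vertex set $\hV_j/\hE_{j-1}\sqcup\hV_j/\hE_j$ and edge set $\hV_j$. By Lemma~\ref{corner}(b), it has no cycle of length less than four. So the square of groups is non-positively curved when given the Euclidean metric. By the developability theorem of Gersten, Stallings and Haefliger \cite[Theorem~II.12.28]{BH}, each $\hV_j$ embeds in $\Gamma$, and the development $\Delta$ is a CAT(0) square complex. Its vertices are the cosets $g\hV_j$ (said to be of {\em type} $j$), its edges are the cosets $g\hE_i$, and its squares are the elements $g\in\Gamma$. Incidence is given by inclusion.

Let $u_0$ be the vertex $\hV_0$. For a vertex $u$, let $\|u\|$ be its distance from $u_0$ in the 1-skeleton. This graph is bipartite, so $\|u\|$ changes by $\pm1$ along every edge.

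\begin{lemma}\label{median}
Let $a\neq c$ be neighbors of a vertex $u$ with $\|a\|=\|c\|=\|u\|-1$. Then $a,u,c$ are consecutive corners of a square whose fourth corner $m$ has $\|m\|=\|u\|-2$. In particular, $a$ and $c$ have different types.
\end{lemma}

\begin{proof}
The 1-skeleton of a CAT(0) square complex is a simple median graph in which every 4-cycle bounds a square \cite{Ch}. Take $m$ to be the median of $u_0$, $a$ and $c$.
\end{proof}

A {\em pattern of length} $L\geqslant0$ is a sequence $\tau=(j_0,\dots,j_L)$ in $\mathbb{Z}/4$ with $j_0=j_L=0$ and $j_{k+1}=j_k\pm1$. We write $\hE(k)$ for the group of the side joining the corners $j_k$ and $j_{k+1}$. A {\em word} with pattern $\tau$ is an element $w=(w_0,\dots,w_L)$ of the compact space $W_\tau=\hV_{j_0}\times\cdots\times\hV_{j_L}$. Its {\em value} is $\mu(w)=w_0\cdots w_L\in\Gamma$.

A word determines an edge path from $u_0$ to $\mu(w)u_0$, with vertices $u_k=w_0\cdots w_k\hV_{j_k}$ and edges $w_0\cdots w_k\hE(k)$. Conversely, every edge path from $u_0$ to $gu_0$ comes from a word with value $g$: choose representatives $g_0,\dots,g_{L-1}$ of its edges, and put $w_k=g_{k-1}^{-1}g_k$, where $g_{-1}=1$ and $g_L=g$.

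For $0<k<L$, we consider two moves, both of which preserve the value.
\begin{itemize}
\item[(I)] If $j_{k-1}=j_{k+1}$ and $w_k\in\hE(k)$, replace $w_{k-1},w_k,w_{k+1}$ by the single letter $w_{k-1}w_kw_{k+1}\in\hV_{j_{k-1}}$.
\item[(II)] If $j_{k-1}\neq j_{k+1}$ and $w_k=ee'$ with $e\in\hE(k-1)$ and $e'\in\hE(k)$, replace $w_{k-1},w_k,w_{k+1}$ by $w_{k-1}e,\,1,\,e'w_{k+1}$, and replace $j_k$ by $j_k+2$.
\end{itemize}

\begin{lemma}\label{reduce}
A word of length $L$ with value $1$ can be turned into the word $(1)$ by at most $L^2$ moves.
\end{lemma}

\begin{proof}
The path of the word is closed, and $\sum_k\|u_k\|\leqslant L^2$. We show that some move decreases this sum if $L>0$. Choose $k$ with $\|u_k\|$ maximal. Then $0<k<L$ and $\|u_{k\pm1}\|=\|u_k\|-1$. Put $g=w_0\cdots w_{k-1}$, so that the edges of the path at $u_k$ are $g\hE(k-1)$ and $gw_k\hE(k)$.

If $u_{k-1}=u_{k+1}$, these edges coincide. Then move (I) applies and deletes the backtrack. Otherwise, they are sides of the square provided by Lemma~\ref{median}. This square is an element $ge=gw_k(e')^{-1}$ with $e\in\hE(k-1)$ and $e'\in\hE(k)$. Then move (II) applies. It replaces $u_k$ by the fourth corner of the square and leaves the other vertices unchanged.

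We therefore reach a word $(w_0)$ within $L^2$ moves, and $w_0=1$ because $\hV_0$ embeds in $\Gamma$.
\end{proof}

\begin{theorem}\label{inj}
$h:G\rightarrow\Gamma$ is injective, and $G$ is uncountable.
\end{theorem}

\begin{proof}
By Lemma~\ref{vK}, after inserting identity letters, any $g\in G$ is the product of the letters of a word with $w_k\in V_{j_k}$ for all $k$. By Lemma~\ref{corner}(c), a move applied to such a word only shifts elements of the groups $E_i$. So it produces another such word, with the same product in $G$. If $h(g)=1$, Lemma~\ref{reduce} now gives $g=1$. Finally, the embedding $V_0\hookrightarrow\Gamma$ of the Hawaiian Earring group factors through $G$.
\end{proof}

\section{The Hausdorff property}

\begin{lemma}\label{closed}
For every pattern $\tau$, the set $\{w\in W_\tau\mid\mu(w)=1\}$ is compact.
\end{lemma}

\begin{proof}
The graph of a move of a given kind at a given position is a compact subset of some $W_{\tau'}\times W_{\tau''}$, because the groups $\hE_i$ are compact and their inclusions are continuous. Compositions of compact relations are compact. So, for each finite list of kinds and positions, the words in $W_\tau$ that this list carries to $(1)$ form a compact set. By Lemma~\ref{reduce}, the set in question is the union of finitely many of these.
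\end{proof}

\begin{proposition}\label{topology}
$\Gamma$ has a zero-dimensional separable metrizable group topology for which the inclusions $\hV_j\hookrightarrow\Gamma$ are continuous.
\end{proposition}

\begin{proof}
Let $W_L$ be the disjoint union of the finitely many $W_\tau$ with $\tau$ of length at most $L$, and give $K_L=\mu(W_L)$ the quotient topology. We multiply words by concatenating them and merging the two adjacent letters from $\hV_0$. We invert a word by reversing it and inverting its letters. These operations are continuous and compatible with $\mu$. By Lemma~\ref{closed}, the relation $\mu(w)=\mu(w')$ is therefore closed in $W_L\times W_L$. Hence $K_L$ is compact and metrizable, and $K_L\hookrightarrow K_{L+1}$ is an embedding. Moreover, multiplication $K_L\times K_L\rightarrow K_{2L}$ and inversion $K_L\rightarrow K_L$ are continuous.

The direct limit topology on $\Gamma=\bigcup_LK_L$ is Hausdorff, and $\Gamma\times\Gamma$ is the direct limit of the spaces $K_L\times K_L$ \cite{FT}. Thus $\Gamma$ is a Hausdorff topological group. It has a countable network, being a countable union of compact metrizable sets. By a theorem of Arhangel'skii, every such group has a coarser separable metrizable group topology (see \cite{AT}). We give $\Gamma$ such a topology. The maps $\mu:W_\tau\rightarrow\Gamma$ are continuous, and so are the inclusions of the $\hV_j$, as we see by padding with identity letters.

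By the countable sum theorem of dimension theory, it remains to cover $\Gamma$ by countably many compact zero-dimensional sets. Let $\tau$ have length $L$, and let
\[U_\tau=\{w\in W_\tau\mid\mu(w)\notin K_{L-1}\},\qquad\text{where } K_{-1}=\emptyset.\]
This set is open, hence $\sigma$-compact, and it consists of the words whose paths are geodesic. The sets $\mu(U_\tau)$ cover $\Gamma$.

The compact group $J_\tau=\hE(0)\times\cdots\times\hE(L-1)$ acts on $W_\tau$ by $w_k\mapsto e_{k-1}^{-1}w_ke_k$, where $e_{-1}=e_L=1$, and $\mu$ is constant on orbits. The orbit map is open and closed, so $W_\tau/J_\tau$ is a zero-dimensional compact Hausdorff space. Suppose $w,w'\in U_\tau$ have the same value. Their paths are geodesics with the same endpoints and the same sequence of types. Applying Lemma~\ref{median} repeatedly, beginning at the terminal vertex, we see that the paths are equal. Hence $w'_0\cdots w'_k=w_0\cdots w_ke_k$ with $e_k\in\hE(k)$ for all $k<L$. This says that $w$ and $w'$ lie in the same orbit.

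Thus $\mu$ induces a continuous injection on $U_\tau/J_\tau$. For every compact $C\subseteq U_\tau$, the set $\mu(C)$ is then homeomorphic to a compact subset of $W_\tau/J_\tau$, and so is zero-dimensional.
\end{proof}

\begin{theorem}\label{hausdorff}
$h:\pi_1^{qtop}(\X,x_0)\rightarrow\Gamma$ is a continuous monomorphism. In particular, $\pi_1^{qtop}(\X,x_0)$ is Hausdorff, and its clopen subsets separate points.
\end{theorem}

\begin{proof}
In view of Theorem~\ref{inj} and Proposition~\ref{topology}, it suffices to show that $h([\alpha_m])\rightarrow h([\alpha])$ whenever $\alpha_m\rightarrow\alpha$ in the metrizable space $\Omega(\X,x_0)$.

Choose $0=t_0<\cdots<t_N=1$ and indices $j_k$ with $\alpha([t_{k-1},t_k])\subseteq O_{j_k}$. Let $\lambda_k$ be a path from $\kappa(\alpha(t_k))$ to $\alpha(t_k)$ within a fiber of $\kappa$. It lies in every $O_j$ that contains $\alpha(t_k)$. Since $\X$ is locally path connected, there are paths $\delta_{m,k}$ from $\alpha(t_k)$ to $\alpha_m(t_k)$ whose diameters tend to zero as $m\rightarrow\infty$. Put
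\[\beta_{m,k}=\lambda_{k-1}\cdot\delta_{m,k-1}\cdot\alpha_m|_{[t_{k-1},t_k]}\cdot\delta_{m,k}^-\cdot\lambda_k^-.\]
These paths have endpoints in $D$, lie in $O_{j_k}$ for large $m$, and converge uniformly to a path $\beta_k$ in $O_{j_k}$. Also,
\[[\alpha_m]=[\beta_{m,1}]\cdots[\beta_{m,N}],\qquad[\alpha]=[\beta_1]\cdots[\beta_N].\]

The loops $r_{j_k}\circ\beta_{m,k}$ converge to $r_{j_k}\circ\beta_k$ in $\HH(A_{j_k})$. After projection to any finite wedge of circles, they are eventually homotopic to their limit. Hence their classes converge in $\hV_{j_k}$. By (\ref{local}), $h([\beta_{m,k}])\rightarrow h([\beta_k])$ for each $k$. The claim follows from the continuity of multiplication in $\Gamma$.
\end{proof}

\begin{remark}
Theorems~\ref{shape}, \ref{inj} and \ref{hausdorff} solve \cite[Problem~27]{BFa}. Since $\Gamma$ is a topological group, they also show that $G$ is Hausdorff in the topology of \cite{Btau}, which is the finest group topology making $\Omega(\X,x_0)\rightarrow G$ continuous.
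\end{remark}

\section{Fibrations with unique path lifting}\label{fibrations}

In this section, $X$ is a connected and locally path-connected metric space and $\pi=\pi_1(X,x_0)$. We recall the following from \cite[Chapter~2]{Sp}. A map is a Hurewicz fibration if and only if it has a continuous path lifting function. A fibration has unique path lifting if and only if its fibers contain no nonconstant paths. In that case, it is injective on fundamental groups and its restriction to any path component is a lifting space.

\begin{definition}[Continuous action]
A right action of $\pi$ on a space $F$ is {\em continuous} if the map $F\times\Omega(X,x_0)\rightarrow F$, $(f,\alpha)\mapsto f[\alpha]$, is continuous. On any right $\pi$-set, the supremum of all topologies with this property again has this property. We call it the {\em action topology}.
\end{definition}

Brazas and Mitra \cite{BM} classified a larger class of maps, which need only be Serre fibrations, using the quotient topology on coset spaces. The following is the counterpart for Hurewicz fibrations.

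\begin{theorem}\label{criterion}
For $H\leqslant\pi$, the following are equivalent:
\begin{itemize}
\item[(a)] $H=p_\#\pi_1(Y,y_0)$ for some lifting space $p:(Y,y_0)\rightarrow(X,x_0)$.
\item[(b)] $H$ is the stabilizer of a point under a continuous action on a space without nonconstant paths.
\item[(c)] $H\backslash\pi$ has no nonconstant paths in the action topology.
\end{itemize}
Consequently, $\sigma(X,x_0)$ is the smallest subgroup satisfying {\rm(c)}.
\end{theorem}

\begin{proof}
Given (a), the monodromy action on $p^{-1}(x_0)$ is continuous, because the lifting function is, and the stabilizer of $y_0$ is $H$. This proves (b). Given (b), the action topology on $H\backslash\pi$ refines the subspace topology of the corresponding orbit, and (c) follows. Clearly, (c) implies (b).

To prove that (b) implies (a), let $\pi$ act continuously on a space $F$ without nonconstant paths. Let $\mathcal{P}$ be the space of paths in $X$ starting at $x_0$. The endpoint map $ev:\mathcal{P}\rightarrow X$ is open, because $X$ is locally path connected. On $F\times\mathcal{P}$, put
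\[(f,\alpha)\sim(f',\alpha')\quad\text{if}\quad\alpha(1)=\alpha'(1)\ \text{ and }\ f'=f[\alpha\cdot(\alpha')^-].\]
Let $q:F\times\mathcal{P}\rightarrow Z$ be the quotient map, and define $p:Z\rightarrow X$ by $p(q(f,\alpha))=\alpha(1)$.

We claim that $q$ is open. The saturation of an open set $O\subseteq F\times\mathcal{P}$ is the image of the open set
\[\{(f,\alpha,\alpha')\in F\times(\mathcal{P}\times_X\mathcal{P})\mid(f[\alpha\cdot(\alpha')^-],\alpha')\in O\}\]
under the projection that forgets $\alpha'$. This projection is a pullback of $ev$, so it is open. The claim follows.

For a path $\beta$ starting at $\alpha(1)$, put $\beta_t(s)=\beta(ts)$ and
\[\Lambda(q(f,\alpha),\beta,t)=q(f,\alpha\cdot\beta_t).\]
This is a well-defined function $(Z\times_XX^{[0,1]})\times[0,1]\rightarrow Z$. The map $(f,\alpha,\beta,t)\mapsto(q(f,\alpha),\beta,t)$ onto its domain is a pullback of $q$, and hence an open surjection. So $\Lambda$ is continuous. It is a lifting function, and $p$ is a Hurewicz fibration.

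Fix a path $\gamma$ from $x_0$ to $x$. As $q$ is open, it restricts to a quotient map over $p^{-1}(x)$. Hence $q(f,\alpha)\mapsto f[\alpha\cdot\gamma^-]$ is a homeomorphism $p^{-1}(x)\rightarrow F$, with inverse $f\mapsto q(f,\gamma)$. Therefore, $p$ has unique path lifting. For constant $\gamma$, this homeomorphism identifies the monodromy action with the given action. The path component of $q(f,\gamma)$ is then a lifting space whose group is the stabilizer of $f$.
\end{proof}

\begin{remark}\label{chain}
Translations of $\pi_1^{qtop}(X,x_0)$ are homeomorphisms. So, if $H$ is open, the action on the discrete space $H\backslash\pi$ is continuous, and $\sigma(X,x_0)\leqslant H$. A space without nonconstant paths is T$_1$, so the stabilizers in (b) are closed, and so is $\sigma(X,x_0)$. Together with Remark~\ref{semi}, this gives the implications displayed in the introduction.
\end{remark}

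\begin{remark}[A composition of two coverings]\label{torus}
Let $\HH=\bigcup_{n\geqslant1}C_n$ be the usual Hawaiian Earring and let $\phi:\HH\rightarrow\HH$ shift each $C_n$ onto $C_{n+1}$. Its mapping torus $M$ is considered in \cite[Section~4]{BFi}. The loop $\ell_1$ around $C_1$ is freely homotopic in $M$ to arbitrarily small loops, so it lies in the shape kernel. The infinite cyclic cover $\widetilde{M}$ consists of pieces $\HH\times[0,1]\times\{k\}$, $k\in\mathbb{Z}$, with $(x,0,k)$ identified with $(\phi(x),1,k+1)$. Project the $k$th piece onto $C_k\cong S^1$ for $k\geqslant1$, and send all other pieces to the basepoint. This defines a map $\widetilde{M}\rightarrow S^1$, along which we pull back the connected double cover. We obtain a lifting space over $M$ in which some lift of $\ell_1$ is not closed. Thus $\sigma(M)$ is smaller than the shape kernel, contrary to the equality stated in \cite{CP}. By Theorem~\ref{noopen}, no construction of this kind is available over $\X$.
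\end{remark}

\begin{theorem}\label{main}
There is a Hurewicz fibration $p:Y\rightarrow\X$ with unique path lifting such that $Y$ is simply connected, separable and metrizable. Thus $\sigma(\X,x_0)=\{1\}$, whereas the shape kernel and the intersection of all semicovering subgroups are both equal to the uncountable group $\pi_1(\X,x_0)$.
\end{theorem}

\begin{proof}
Let $G$ act on $F=\Gamma$ by $g[\alpha]=g\,h([\alpha])$. By Theorem~\ref{hausdorff}, this action is continuous and free. By Proposition~\ref{topology}, $\Gamma$ has no nonconstant paths. Hence any path component $Y$ of the space $Z$ from the proof of Theorem~\ref{criterion} is a simply connected lifting space. The last assertion now follows from Theorems~\ref{shape}, \ref{noopen} and \ref{inj}.

The space $Z$ is second countable, as an open image of $\Gamma\times\mathcal{P}$. It is T$_1$, since the fibers of $p$ are closed and T$_1$. By Urysohn's metrization theorem, it remains to check regularity. Let $O\times\mathcal{U}$ be an open neighborhood of $(g_0,\alpha_0)$ in $\Gamma\times\mathcal{P}$. Choose a symmetric open neighborhood $N$ of $1\in\Gamma$ with $g_0N^3\subseteq O$. Using the continuity of $h$ and the openness of $ev$, choose open sets $\alpha_0\in\mathcal{U}_2\subseteq\mathcal{U}_1\subseteq\mathcal{U}$ such that
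\begin{itemize}
\item[(i)] $h([\alpha\cdot\beta^-])\in N$ whenever $\alpha,\beta\in\mathcal{U}_1$ have the same endpoint;
\item[(ii)] the closure of $ev(\mathcal{U}_2)$ lies in $ev(\mathcal{U}_1)$.
\end{itemize}
Let $z$ be in the closure of $q(g_0N\times\mathcal{U}_2)$. By (ii), $z=q(g,\alpha)$ for some $g\in\Gamma$ and $\alpha\in\mathcal{U}_1$. The neighborhood $q(gN\times\mathcal{U}_1)$ of $z$ meets $q(g_0N\times\mathcal{U}_2)$, so $g\in g_0N^3$ by (i). Hence $z\in q(O\times\mathcal{U})$, as required.
\end{proof}

\end{document}
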